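\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\dd}{\mathbb D}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\pl}{\partial}
\newcommand{\bz}{{\bar z}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A sharp Weyl law]{A sharp Weyl law\\ for the 2D Lane-Emden problem with large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

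\begin{abstract}
We prove that, as the exponent tends to infinity, the rescaled energy of the $k$-th Ljusternik-Schnirelmann solution of the Lane-Emden problem is $4\pi e\,k+O(\ln k)$, in every bounded planar domain. For infinitely many $k$ we obtain the exact limit.
\end{abstract}

\subjclass[2020]{35J61, 35B44, 35P30, 58E05}
\maketitle

\section{Introduction and statement of the main results}
\label{sec:intro}

This paper concerns the Lane-Emden problem
\begin{equation}
\label{eq:pb}
\left\{
\begin{aligned}
-\Delta u&=|u|^{p-1}u&&\text{in }\Om\\
u&=0&&\text{on }\pl\Om
\end{aligned}
\right.
\end{equation}
in a bounded domain $\Om\subset\rr^2$, with $p>1$. Since the problem is odd, Ljusternik-Schnirelmann theory provides an infinite sequence of solutions. We ask how much energy $p\int_\Om|\nabla u|^2$ the $k$-th of them carries as $p\to+\infty$.

For the first one the answer is due to Ren and Wei \cite{RW}: the energy of the ground state tends to $8\pi e$. Adimurthi and Grossi \cite{AG} showed that its profile is the \emph{bubble}
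\begin{equation}
\label{def:U}
U(y)=\ln\frac{8}{(1+|y|^2)^2},\qquad -\Delta U=e^U\ \text{in }\rr^2,\qquad \int_{\rr^2}e^U=8\pi .
\end{equation}
More generally, positive solutions with bounded energy split into finitely many isolated bubbles of energy $8\pi e$, by De Marchis, Grossi, Ianni and Pacella \cite{DGIP1} and Thizy \cite{Th}.

The energy of the least energy nodal solution tends to $16\pi e$. This solution was analyzed by Grossi, Grumiau and Pacella \cite{GGP1}; see also \cite{CCZ} and, for its uniqueness in the disc, \cite{CLZ}. At higher energies sign-changing solutions are far less rigid. Radial solutions form \emph{towers} of regular and singular bubbles, whose energy need not be a multiple of $8\pi e$, see \cite{GGP2,IS}. For general sequences, Wang, Wei, Wu and Zhao \cite{WWWZ} have recently obtained a bubble tree decomposition at interior concentration points, continuing the analysis begun in \cite{DIP1}.

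Many such profiles have been produced by perturbation methods. Solutions with isolated peaks were built by Esposito, Musso and Pistoia \cite{EMP1,EMP2} and by Bartsch, Pistoia and Weth \cite{BPW}. In symmetric domains, Pistoia and Ricciardi \cite{PR} built towers of any height, and Battaglia, Ianni and Pistoia \cite{BIP} built clusters of collapsing peaks. These results do not say which energies are selected by the min-max procedure. As far as we know, no limit has been computed for the variational levels above the least nodal one.

Here we determine the asymptotic behaviour of the whole variational sequence, up to a logarithmic error and with no assumption on the domain.

To state the result, let $\Sigma$ be the unit sphere of $H_0^1(\Om)$ for the norm $\|u\|=\|\nabla u\|_2$. The \emph{genus} of a compact set $A=-A\subset\Sigma$ is the least $N$ for which there is an odd continuous map $A\to S^{N-1}$. Let $\Gamma_k$ be the class of compact symmetric subsets of $\Sigma$ of genus at least $k$, and set
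\begin{equation}
\label{def:Ek}
S_k(p)=S_k(p,\Om):=\inf_{A\in\Gamma_k}\ \max_{u\in A}\ \frac1{\|u\|_{p+1}^{2}},
\qquad
E_k(p):=p\,S_k(p)^{\frac{p+1}{p-1}} .
\end{equation}
The numbers $S_k(p)$ form the Ljusternik-Schnirelmann spectrum of \eqref{eq:pb}, see \cite{BF}. They are critical values, and by homogeneity \eqref{eq:pb} has a solution $u_{k,p}$ with
\[
p\int_\Om|\nabla u_{k,p}|^2=E_k(p).
\]
Let $\alpha(m)$ be the number of ones in the binary expansion of $m$, and let
\[
m_k:=\min\{m\ge1:\ 2m-\alpha(m)\ge k\},\qquad\text{so that}\quad (m_k)=(1,2,2,3,4,4,4,5,6,6,7,8,\ldots).
\]

\begin{thm}
\label{thm:main}
Let $\Om\subset\rr^2$ be any bounded domain. For every $k\ge1$,
\begin{equation}
\label{eq:main}
8\pi e\Big(\Big\lfloor\frac k2\Big\rfloor+1\Big)\le\liminf_{p\to+\infty}E_k(p)\le\limsup_{p\to+\infty}E_k(p)\le8\pi e\,m_k .
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] (Weyl law) Both limits lie between $4\pi e\,(k+1)$ and $4\pi e\,(k+1+\log_2k)$.
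\item[(ii)] (Exact values) If $k=2^s-1$ or $k=2^s+2^t-2$ with integers $s,t\ge1$, then
\[
\lim_{p\to+\infty}E_k(p)=8\pi e\Big(\Big\lfloor\frac k2\Big\rfloor+1\Big).
\]
\end{enumerate}
\end{thm}

\begin{rmk}
The obvious test set, spanned by $k$ bubbles with disjoint supports, gives the bound $8\pi e\,k$, which is asymptotically twice the correct value. Each bubble in fact supplies almost two units of genus, one through its amplitude and one through its position. The first exact values are
\[
\begin{array}{c|ccccccccccc}
k&1&2&3&4&6&7&8&10&14&15&16\\ \hline
\lim E_k(p)/8\pi e&1&2&2&3&4&4&5&6&8&8&9
\end{array}
\]
For $p$ large, every domain thus carries at least $2m-\alpha(m)$ pairs of solutions with energy at most $8\pi e\,m+o(1)$. In a smooth convex domain all pairs but one change sign, since the positive solution is unique \cite{DGIP2}.
\end{rmk}

\begin{rmk}
\label{rmk:tower}
Since $E_7(p)\to32\pi e\approx273$ and $E_8(p)\to40\pi e\approx342$, no min-max level can approach a value strictly between these numbers. The energy of the radial tower with two bubbles tends to approximately $332$, see \cite{GGP2}, and the energies of the clusters in \cite{BIP} also fall in this gap. Hence, for large $p$, \emph{these solutions do not lie at any Ljusternik-Schnirelmann level}.

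They are also the main obstacle to the lower bound in \eqref{eq:main}. One usually bounds a min-max level from below by estimating the Morse index of a solution in terms of its energy, as in \cite{BL}. But the radial tower has Morse index $12$, see \cite{DIP2}, whereas we must prove that $\liminf E_{12}(p)\ge56\pi e\approx478$. So no such estimate for \eqref{eq:pb} can give \eqref{eq:main}.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm:main} also holds with the $\mathbb Z_2$-cohomological index in place of the genus. Indeed, this index never exceeds the genus, and it is the quantity that we estimate for our test sets. Two questions are left open. We do not prove that the limit exists for the remaining values of $k$, the first of which is $k=5$. Moreover, we let $p\to+\infty$ with $k$ fixed, and we make no claim on the opposite order of limits.
\end{rmk}

We get around the towers by changing the equation. An elementary inequality bounds the levels of \eqref{eq:pb} from below by those of the sinh-Poisson equation $-\Delta v=2\la\sinh v$, and it loses nothing on a single bubble. The sinh-Poisson equation has towers of its own \cite{GP}. However, it is integrable, and its second conservation law imposes an extra condition at every non-simple blow-up point. Since the limits in \eqref{eq:main} do not depend on $\Om$, we are free to work in one convex domain where this condition cannot be met. There we show that a solution with $m$ peaks has at most $2m-1$ nonpositive eigenvalues.

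The idea of computing a min-max spectrum through an integrable auxiliary equation comes from Chodosh and Mantoulidis \cite{CM}, who used the sine-Gordon equation to find the widths of the round sphere. The topological input for the upper bound goes back to Fuks \cite{Fu} and to Cohen and Handel \cite{CH}. Non-simple blow-up is known to force vanishing conditions for singular Liouville equations, see \cite{DWZ} and its references. The Morse index of solutions with simple peaks has been related to the Kirchhoff-Routh function in \cite{GGOS,Fr}; we give a direct proof of the bound that we need.

The paper proceeds as follows. In Section~\ref{sec:ansatz} we build the test sets and prove the upper bound. Section~\ref{sec:reduction} contains the comparison with the sinh-Poisson equation. In Section~\ref{sec:blowup} we study its blow-up and choose the domain. Sections~\ref{sec:local} and~\ref{sec:index} deal with the linearized operator, first near one peak and then in the whole domain. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:conclusion}. Some known results are stated in the Appendix.

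\section{Ansatz for the min-max sets and upper estimate}
\label{sec:ansatz}

\subsection{Notation}
We write $q=p+1$. We identify $\rr^2$ with $\cc$ and use the derivatives $\pl_z,\pl_\bz$, so that $\Delta=4\pl_z\pl_\bz$. The unit disc is $\dd$, and $G$ is the Dirichlet Green's function of $-\Delta$ in $\Om$. The letter $C$ stands for positive constants which depend neither on $p$ nor on the index of a sequence.

The level $S_k(p,\Om)$ is translation invariant and nonincreasing with respect to inclusion, and
\[
S_k(p,R\Om)=R^{-4/q}S_k(p,\Om).
\]
Every bounded domain lies between two discs. Hence
\begin{equation}
\label{eq:indep}
\liminf_{p\to+\infty}qS_k(p,\Om)\quad\text{and}\quad\limsup_{p\to+\infty}qS_k(p,\Om)\quad\text{do not depend on }\Om .
\end{equation}

\subsection{The test sets}
The goal of this section is the following estimate.

\begin{prop}[Upper estimate]
\label{prop:upper}
If $k\le2m-\alpha(m)$, then $\limsup_{p\to+\infty}qS_k(p)\le8\pi e\,m$.
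\end{prop}

We place $m$ bubbles at the points of a moving configuration, made of pairs revolving around pairs. Define families $K_s$ of $2^s$-point subsets of $\cc$ by $K_0=\{\{0\}\}$ and
\[
K_{s+1}=\Big\{\big(e^{i\theta}+\tfrac14X'\big)\cup\big(-e^{i\theta}+\tfrac14X''\big):\ \theta\in\rr,\ X',X''\in K_s\Big\}.
\]
By induction, each $X\in K_s$ has barycenter $0$ and lies in $\{|x|<4/3\}$. The two halves of an element of $K_{s+1}$ have diameter less than $2/3$ and distance greater than $4/3$, so that they can be recovered from their union. Thus $K_{s+1}$ is the quotient of $S^1\times K_s\times K_s$ by the free involution $(e^{i\theta},X',X'')\mapsto(-e^{i\theta},X'',X')$. In particular, $K_s$ is a closed manifold of dimension $2^s-1$.

Write $m=2^{s_1}+\dots+2^{s_\alpha}$ with $\alpha=\alpha(m)$. Let $K$ be the family of all sets $\bigcup_{j=1}^\alpha(3j+X_j)$ with $X_j\in K_{s_j}$. It is a closed manifold of dimension $d=m-\alpha$, whose elements are $m$-point sets. Let $\eta$ be the vector bundle over $K$ whose fiber at $X$ is the space $\rr^X$ of real functions on $X$, and let
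\[
\mathcal M=\Big\{(X,t):\ X\in K,\ t\in\rr^X,\ \sum_{x\in X}t_x^2=1\Big\}
\]
be its sphere bundle. The next lemma is essentially the computation in \cite{Fu,CH}.

\begin{lemma}[Genus of $\mathcal M$]
\label{lem:genus}
If there is a continuous map $\mathcal M\to S^{N-1}$ which is odd in $t$, then $N\ge2m-\alpha(m)$.
\end{lemma}

\begin{proof}
Cohomology is taken with coefficients in $\mathbb Z_2$, and $w=1+w_1+\dots$ is the total Stiefel-Whitney class.

\textit{Claim 1.} $w_d(\eta)\neq0$.

The functions with zero sum on each of the $\alpha$ groups $3j+X_j$ form a subbundle $\eta_0$ of rank $d$, with trivial complement. Each group has real barycenter, so $X\mapsto(\im x)_{x\in X}$ is a section of $\eta_0$. It vanishes exactly when $X\subset\rr$. An element of $K_{s+1}$ is real if and only if $\sin\theta=0$ and $X',X''$ are real. Moreover, the value of the section determines $\sin\theta$ and the imaginary parts of $X',X''$ linearly. By induction, the section has exactly one zero, and this zero is transversal. Hence $w_d(\eta)=w_d(\eta_0)\neq0$.

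\textit{Claim 2.} $w(\eta)^{-1}=w(\eta)$.

By Lagrange interpolation, the functions $1,z,\ldots,z^{m-1}$ form a basis of $\cc^X$ for every $X\in K$. Hence $\eta\oplus\eta$ is trivial.

Now let $a\in H^1(\mathcal M/\pm)$ be the class of the double cover $\mathcal M\to\mathcal M/\pm$. By the projective bundle theorem, $H^*(\mathcal M/\pm)$ is a free $H^*(K)$-module on $1,a,\ldots,a^{m-1}$, and $\sum_jw_j(\eta)a^{m-j}=0$. It follows recursively that the coefficient of $a^{m-1}$ in $a^{m-1+j}$ is the component of degree $j$ of $w(\eta)^{-1}$. By the two claims, $a^{m-1+d}\ne0$. On the other hand, an odd map to $S^{N-1}$ makes $a$ a pullback from $\rr P^{N-1}$, so that $a^N=0$. Therefore $N\ge m+d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $r>0$ such that distinct points of any $X\in K$ are more than $2r$ apart. By \eqref{eq:indep} we may assume that $\Om$ contains $B_r(x)$ for all $x\in X\in K$. The Moser function
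\[
\omega(x)=\frac1{\sqrt{2\pi L}}\min\Big\{\ln^+\frac r{|x|},\,L\Big\},\qquad L=\frac q4,
\]
satisfies $\|\omega\|=1$ and
\[
\|\omega\|_q^2\ge\frac L{2\pi}\big(\pi r^2e^{-2L}\big)^{2/q}=\frac q{8\pi e}(\pi r^2)^{2/q}.
\]
Let $A\subset\Sigma$ be the image of $\mathcal M$ under the odd continuous map $(X,t)\mapsto\sum_{x\in X}t_x\,\omega(\cdot-x)$. By Lemma~\ref{lem:genus}, $A\in\Gamma_k$. Since $\max_xt_x^2\ge1/m$ and the supports are disjoint, every $u\in A$ satisfies $\|u\|_q^2\ge\|\omega\|_q^2/m$. Hence $qS_k(p)\le8\pi e\,m\,(\pi r^2)^{-2/q}$.
\end{proof}

\section{Reduction to the sinh-Poisson equation}
\label{sec:reduction}

From now on $\Om$ is smooth. We consider the problem
\begin{equation}
\label{eq:sinh}
-\Delta v=2\la\sinh v\ \text{ in }\Om,\qquad v=0\ \text{ on }\pl\Om,
\end{equation}
whose solutions are the critical points in $H_0^1(\Om)$ of
\[
I_\la(v)=\frac12\|v\|^2-2\la\int_\Om(\cosh v-1).
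\]
To a solution $v$ we associate the potential, the linearized operator and the quadratic form
\[
V=2\la\cosh v,\qquad \mathcal L=-\Delta-V,\qquad Q(\phi)=\int_\Om|\nabla\phi|^2-V|\phi|^2 .
\]
We denote by $\ind^*(v)$ the number of nonpositive Dirichlet eigenvalues of $\mathcal L$, counted with multiplicity. In this section we prove the following.

\begin{prop}[Comparison of the levels]
\label{prop:compare}
Fix $k\ge1$ and let $\la=e^{-q/2}$. For $p$ large, problem \eqref{eq:sinh} has a solution $v$ such that
\begin{enumerate}
\item[(i)] $\ind^*(v)\ge k$;
\item[(ii)] $I_\la(v)\le|\ln\la|\,\big(qS_k(p)/e\big)^{\frac q{q-2}}+2\la|\Om|$;
\item[(iii)] $\int_\Om V\le32\pi k+o(1)$ as $p\to+\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $p$ so large that $2\la$ is below the first Dirichlet eigenvalue of $\Om$.

Proof of (i). For $u\in\Sigma$ and $t>0$, the function
\[
t\mapsto\frac1t\frac{d}{dt}I_\la(tu)=1-2\la\int_\Om\frac{u\sinh(tu)}t
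\]
is positive near $0$, has negative derivative and tends to $-\infty$. So $I_\la(tu)$ has a unique maximum point $t(u)>0$, which is smooth in $u$. The map $u\mapsto t(u)u$ is an odd diffeomorphism of $\Sigma$ onto the Nehari manifold $\mathcal N=\{v\ne0:\ I_\la'(v)v=0\}$, on which
\begin{equation}
\label{eq:nehari}
I_\la(v)=\la\int_\Om(v\sinh v-2\cosh v+2).
\end{equation}
The integrand is nonnegative, and it is at least $\frac12v\sinh v-C$. Hence the sublevels of $I_\la$ on $\mathcal N$ are bounded. By Trudinger's inequality, $I_\la'$ is a compact perturbation of the identity. It is then standard, see \cite{SW}, that $J(u):=I_\la(t(u)u)$ satisfies the Palais-Smale condition on $\Sigma$, and that its critical points correspond to the nontrivial solutions of \eqref{eq:sinh}.

At such a solution $v$, the tangent space of $\mathcal N$ is the $Q$-orthogonal complement of $v$, and the Hessian of $I_\la|_{\mathcal N}$ is the restriction of $Q$ to it. In particular, the Hessian is Fredholm. By Lemma~\ref{lem:LS} there is a solution $v$ with
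\begin{equation}
\label{eq:level}
I_\la(v)=\inf_{A\in\Gamma_k}\max_AJ
\end{equation}
such that $Q\le0$ on a $(k-1)$-dimensional subspace of the tangent space. Since
\[
Q(v)=2\la\int_\Om(v\sinh v-v^2\cosh v)<0,
\]
we obtain (i).

Proof of (ii). The inequality $e^x\ge ex$ gives $2\cosh s\ge e^{|s|}\ge(e|s|/q)^q$. Let $u\in\Sigma$ satisfy $\|u\|_q^{-2}\le S$, and set $a=qS/e$ and $y=et^2/(q^2S)$. By the choice of $\la$,
\[
I_\la(tu)-2\la|\Om|\le\frac{t^2}2-\la\Big(\frac{e^2t^2}{q^2S}\Big)^{q/2}=\frac q2\,ay-y^{q/2}\le\frac q2\,a^{\frac q{q-2}},
\]
because the maximum in $y$ is attained at $y=a^{2/(q-2)}$. For every $S>S_k(p)$, this bounds $J$ on some $A\in\Gamma_k$. Since $q/2=|\ln\la|$, (ii) follows from \eqref{eq:level}.

Proof of (iii). Where $|v|\le\frac12|\ln\la|$ we have $V\le2\sqrt\la$. Elsewhere, the integrand in \eqref{eq:nehari} is at least $(\frac12-o(1))|\ln\la|\cosh v$. Therefore
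\[
\int_\Om V\le(4+o(1))\frac{I_\la(v)}{|\ln\la|}+o(1).
\]
By (ii) and Proposition~\ref{prop:upper} with $m=k$, we have $I_\la(v)\le(8\pi k+o(1))|\ln\la|$.
\end{proof}

\section{Blow-up analysis and choice of the domain}
\label{sec:blowup}

Let $v_n$ solve \eqref{eq:sinh} with $\la=\la_n\to0$, and let $V_n=2\la_n\cosh v_n$. We say that $(v_n)$ \emph{has $m$ simple peaks} if there are a set $\cS=\{\xi_1,\ldots,\xi_m\}$ of $m$ points of $\Om$ and signs $\sigma_i\in\{-1,1\}$ such that
\begin{equation}
\label{def:simple}
\begin{aligned}
&V_n\rightharpoonup8\pi\sum_{i=1}^m\de_{\xi_i},\qquad 2\la_n\sinh v_n\rightharpoonup8\pi\sum_{i=1}^m\sigma_i\de_{\xi_i}\qquad\text{as measures on }\overline\Om,\\
&v_n\to v:=8\pi\sum_{i=1}^m\sigma_iG(\cdot,\xi_i)\qquad\text{in }C^2_{\rm loc}(\overline\Om\setminus\cS).
\end{aligned}
\end{equation}
The case $m=0$ is allowed. We look for a domain where nothing else can happen.

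\begin{prop}[Choice of the domain]
\label{prop:domain}
For every $N\in\mathbb N$ there is a smooth bounded convex domain, whose boundary has positive curvature, with the following property. Every sequence of solutions of \eqref{eq:sinh} with $\la_n\to0$ and $\limsup\int_\Om V_n\le8\pi N$ has a subsequence with $m$ simple peaks, for some $m\le N$.
\end{prop}

In the next two lemmas, $\Om$ is smooth and simply connected, $\la_n\to0$ and $\int_\Om V_n\le C$. Along a subsequence, $\la_ne^{\pm v_n}\rightharpoonup\mu_\pm$ as measures on $\overline\Om$. For $\xi\in\overline\Om$ we set
\[
M_\xi=\mu_+(\{\xi\})+\mu_-(\{\xi\}),\qquad\beta_\xi=\mu_+(\{\xi\})-\mu_-(\{\xi\}),
\]
and we denote by $\cS$ the finite set where $M_\xi\ge\pi$.

\begin{lemma}[Concentration]
\label{lem:conc}
The measures $\mu_\pm$ are supported in $\cS$, and
\[
v_n\to v:=\sum_{\xi\in\cS\cap\Om}\beta_\xi\,G(\cdot,\xi)\qquad\text{in }C^2_{\rm loc}(\overline\Om\setminus\cS).
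\]
\end{lemma}

\begin{proof}
We have $|v_n|\le\int_\Om G(\cdot,y)V_n(y)\,dy$ and $V_n\le2\la_ne^{|v_n|}$. By Lemma~\ref{lem:BM} with $f_n=V_n$, the sequence $v_n$ is locally bounded in $\overline\Om\setminus\cS$. Hence $V_n=O(\la_n)$ locally in this set. Elliptic estimates give compactness, and Green's formula identifies the limit.
\end{proof}

The function $v_z$ is meromorphic in $\Om$. At $\xi\in\cS\cap\Om$ we write its Laurent expansion as
\begin{equation}
\label{eq:laurent}
v_z=\frac{a_{-1}}{z-\xi}+a_0+a_1(z-\xi)+a_2(z-\xi)^2+\dots,\qquad a_{-1}=-\frac{\beta_\xi}{4\pi}.
\end{equation}
Parts (i) and (ii) of the next lemma are known consequences of the Pohozaev identity, see \cite{OS,JWYZ,RT}. Part (iii) uses the next conservation law of the sinh-Gordon hierarchy, for which see \cite{DB}.

\begin{lemma}[Conditions at a blow-up point]
\label{lem:conditions}
Let $\xi\in\cS$. Then:
\begin{enumerate}
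\item[(i)] $\xi\in\Om$;
\item[(ii)] $\beta_\xi^2=8\pi M_\xi$, $M_\xi\ge8\pi$ and $a_0=0$;
\item[(iii)] either $|\beta_\xi|=M_\xi=8\pi$, or $a_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every solution $u$ of \eqref{eq:sinh} satisfies $u_{z\bz}=-\frac\la2\sinh u$ and $u_{zz\bz}=-\frac\la2u_z\cosh u$. With $V=2\la\cosh u$, this gives
\begin{equation}
\label{eq:laws}
\pl_\bz(u_z^2)=-\tfrac12\pl_zV,\qquad\qquad\pl_\bz\big(u_z^4+4u_{zz}^2\big)=-\pl_z\big(u_z^2V\big).
\end{equation}
Let $D\subset\Om$ be a piecewise smooth domain, and let $X$ be holomorphic in $D$ and smooth on $\overline D$. By Stokes' theorem, \eqref{eq:laws} yields
\begin{align}
\label{eq:poho}
\int_DX'\,V_n&=\frac1i\oint_{\pl D}X\Big((\pl_zv_n)^2\,dz-\frac12V_n\,d\bz\Big),\\
\label{eq:poho4}
\oint_{\pl D}\big((\pl_zv_n)^4+4(\pl_z^2v_n)^2\big)\,dz&=\oint_{\pl D}(\pl_zv_n)^2\,V_n\,d\bz .
\end{align}

Proof of (i). Suppose that $\xi\in\pl\Om$. The vector field $(w^2-1)/2$ is tangent to $\pl\dd$. Transporting it by a Riemann map which sends $1$ to $\xi$, we obtain a holomorphic field $X$ tangent to $\pl\Om$, with $X(\xi)=0$ and $X'(\xi)=1$. Along $\pl\Om$, the forms $X\,d\bz$ and $X(\pl_zv_n)^2dz$ are real, the latter because $v_n=0$ there. We take the real part of \eqref{eq:poho} with $D=\Om\cap B_r(\xi)$ and let $n\to\infty$. For small $r$ we find
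\[
M_\xi=\im\int_{\Om\cap\pl B_r(\xi)}X\,v_z^2\,dz .
\]
Since $v$ is smooth up to the boundary near $\xi$, the right hand side tends to $0$ with $r$. This contradicts $M_\xi\ge\pi$.

Proof of (ii). We pass to the limit in \eqref{eq:poho} with $D=B_r(\xi)$. The choice $X=z-\xi$ gives $M_\xi=2\pi a_{-1}^2=\beta_\xi^2/8\pi$. In particular $a_{-1}\neq0$, and $M_\xi\ge8\pi$ because $|\beta_\xi|\le M_\xi$. The choice $X=1$ gives $a_{-1}a_0=0$.

Proof of (iii). By \eqref{eq:poho4}, the function $v_z^4+4v_{zz}^2$ has zero residue at $\xi$. Since $a_0=0$, the residue of $v_z^4$ is $4a_{-1}^3a_2$, while that of $v_{zz}^2$ is $-4a_{-1}a_2$. Hence
\[
a_{-1}\,(a_{-1}^2-4)\,a_2=0 .
\]
Finally, $a_{-1}^2=4$ means that $|\beta_\xi|=8\pi$, and then $M_\xi=8\pi$ by (ii).
\end{proof}

A non-simple point therefore brings one more real unknown, $\beta_\xi$, and two more real equations, $a_2=0$. We exploit this by a transversality argument, of the kind used in \cite{BMP}.

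\begin{proof}[Proof of Proposition~\ref{prop:domain}]
Let $\mathcal P$ be a ball centered at $0$ in the space of complex polynomials of degree less than $5N$. We take it so small that, for $P\in\mathcal P$, the map $F=\mathrm{id}+P$ is univalent near $\overline\dd$ and the boundary of $\Om_P=F(\dd)$ has positive curvature.

Fix $1\le m\le N$, a nonempty set $\Lambda\subset\{1,\ldots,m\}$, and values $\beta_i\in\{-8\pi,8\pi\}$ for $i\notin\Lambda$. Let $\mathcal T$ be the manifold of all choices of distinct points $w_1,\ldots,w_m\in\dd$ and of numbers $\beta_i\in\rr\setminus\{0\}$, $i\in\Lambda$. Its dimension is $2m+|\Lambda|$. To a point of $\mathcal P\times\mathcal T$ we associate the points $\xi_i=F(w_i)$ and the function $v=\sum_i\beta_iG(\cdot,\xi_i)$ on $\Om_P$. Let $a_{i,j}$ be the coefficients in \eqref{eq:laurent} at $\xi_i$, and define the smooth map
\[
\Phi:\mathcal P\times\mathcal T\to\cc^{m+|\Lambda|},\qquad\Phi=\big((a_{i,0})_{1\le i\le m},\,(a_{i,2})_{i\in\Lambda}\big).
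\]

\textit{Claim.} $\Phi$ is a submersion.

We keep the point of $\mathcal T$ fixed and vary $P$. By conformal invariance, $v\circ F$ does not depend on $P$. Hence, with $\varphi=F^{-1}$, near $\xi_i$ we have
\[
v_z=a_{i,-1}\frac{\varphi'}{\varphi-w_i}+\varphi'\,R_i(\varphi),
\]
where $a_{i,-1}\neq0$ and the holomorphic function $R_i$ do not depend on $P$. Expanding at $\xi_i$, we obtain
\[
a_{i,0}=a_{i,-1}\frac{\varphi''(\xi_i)}{2\varphi'(\xi_i)}+\varphi'(\xi_i)R_i(w_i),
\qquad
a_{i,2}=a_{i,-1}\frac{\varphi^{(4)}(\xi_i)}{8\varphi'(\xi_i)}+\dots,
\]
where the omitted terms depend on $P$ only through $\varphi'(\xi_i),\varphi''(\xi_i),\varphi'''(\xi_i)$. Thus $\Phi$ is a submersive function of the $4m$ numbers $\varphi^{(j)}(\xi_i)$, $1\le j\le4$. These are related by a diffeomorphism to the numbers $F^{(j)}(w_i)$, $1\le j\le4$. The latter depend submersively on $P$, by Hermite interpolation. The claim follows.

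Consequently, $\Phi^{-1}(0)$ is empty or a manifold of real dimension $\dim\mathcal P-|\Lambda|$, and its projection on $\mathcal P$ has measure zero. There are finitely many choices of $m$, $\Lambda$ and $(\beta_i)_{i\notin\Lambda}$. We fix $P$ outside all the corresponding projections, and set $\Om=\Om_P$.

Consider a sequence in $\Om$ as in the statement, and pass to a subsequence as above. By Lemma~\ref{lem:conditions}, $\cS$ consists of $m\le N$ interior points. If some of them had $|\beta_\xi|\ne8\pi$, the same lemma would give a zero of one of the maps $\Phi$ over $P$. Hence $|\beta_\xi|=M_\xi=8\pi$ for all $\xi\in\cS$. Together with Lemma~\ref{lem:conc}, this is \eqref{def:simple}.
\end{proof}

We close the section by describing a sequence with $m\ge1$ simple peaks. We fix $r>0$ such that the discs $B_{4r}(\xi_i)$ are disjoint and contained in $\Om$.

\begin{lemma}[Profile of the simple peaks]
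\label{lem:profile}
There are $x_{i,n}\to\xi_i$ and $\de_{i,n}>0$, with $C^{-1}\la_n\le\de_{i,n}^2\le C\la_n$, such that
\begin{align}
\label{eq:Vbound}
&C^{-1}V_n\le\frac{\de_{i,n}^2}{(\de_{i,n}^2+|x-x_{i,n}|^2)^2}\le CV_n,\qquad\la_ne^{-\sigma_iv_n}\le C\la_n\qquad\text{in }B_{2r}(\xi_i),\\
\label{eq:rescale}
&\sigma_iv_n(x_{i,n}+\de_{i,n}y)+\ln(\la_n\de_{i,n}^2)\to U(y)\qquad\text{in }C^1_{\rm loc}(\rr^2).
\end{align}
Moreover,
\begin{equation}
\label{eq:energy}
I_{\la_n}(v_n)=(8\pi m+o(1))\,|\ln\la_n| .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $i$, assume that $\sigma=1$ and set $B=B_{2r}(\xi)$. By \eqref{def:simple}, $f_n=\la_ne^{-v_n}$ tends to $0$ in $L^1(B)$. Also, $-v_n\le\int_\Om G(\cdot,y)f_n(y)\,dy$. Lemma~\ref{lem:BM} and \eqref{def:simple} then give $-v_n\le C$ in $B$, which is the last estimate in \eqref{eq:Vbound}.

Let $h_n\in H_0^1(B)$ solve $-\Delta h_n=f_n$, so that $h_n\to0$ in $C^1(\overline B)$. The function $\tilde v_n=v_n+h_n+\ln\la_n$ solves $-\Delta\tilde v_n=e^{-h_n}e^{\tilde v_n}$ and has bounded oscillation on $\pl B$. Lemma~\ref{lem:Li} provides $x_n$ and $\de_n$ such that \eqref{eq:rescale} holds and
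\[
v_n+\ln\la_n=\ln\frac{\de_n^2}{(\de_n^2+|x-x_n|^2)^2}+O(1)\qquad\text{in }\overline B.
\]
Since $v_n=O(1)$ on $\pl B$, we get $\ln\la_n=\ln\de_n^2+O(1)$, and \eqref{eq:Vbound} follows.

It also follows that $|v_n|\le2|\ln\la_n|+C$ in $B$, and that $v_n=2|\ln\la_n|+O(1)$ in $B_{R\de_n}(x_n)$ for each fixed $R$. The latter disc carries a mass which tends to $\int_{B_R}e^U$. Letting $R\to\infty$, we see that each peak contributes $(16\pi+o(1))|\ln\la_n|$ to $\|v_n\|^2=2\la_n\int_\Om v_n\sinh v_n$. The rest of $\Om$ contributes $o(1)$, and $I_{\la_n}(v_n)=\frac12\|v_n\|^2+O(1)$.
\end{proof}

\section{The linearized problem: estimates in shrinking discs}
\label{sec:local}

In this section and the next, $(v_n)$ has $m\ge1$ simple peaks. Test functions are \emph{complex valued}, and all dimensions are complex. We set
\[
\rho_{i,n}=\sqrt{\de_{i,n}},\qquad D_{i,n}=B_{\rho_{i,n}}(x_{i,n}),\qquad Q_{i,n}(\phi,\psi)=\int_{D_{i,n}}\nabla\phi\cdot\nabla\bar\psi-V_n\phi\bar\psi,
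\]
and $Q_{i,n}(\phi)=Q_{i,n}(\phi,\phi)$. The mean of $\phi$ on $\pl D_{i,n}$ is denoted by $\langle\phi\rangle_{i,n}$.

The bubble has one negative direction and three null directions. We show that only three of these four need to be removed, because the dilation is controlled by the boundary mean.

\begin{prop}[Local estimate]
\label{prop:local}
For $n$ large there is a subspace $H_{i,n}\subset H^1(D_{i,n})$ of codimension at most $3$ such that
\[
Q_{i,n}(\phi)>-C\rho_{i,n}\,|\langle\phi\rangle_{i,n}|^2\qquad\text{for all }\phi\in H_{i,n}\setminus\{0\}.
\]
\end{prop}

Until the end of the section we drop the indices $i,n$, write $Q_D$ for $Q_{i,n}$, and assume that $\sigma=1$ and $x_{i,n}=0$. We use the norm
\[
\|\phi\|_D^2=\int_D|\nabla\phi|^2+V|\phi|^2 .
\]

\begin{lemma}[Circular means]
\label{lem:means}
For $\phi\in H^1(D)$ and $\de\le s\le\rho$,
\[
\frac1{2\pi s}\int_{\pl B_s}|\phi|^2\le C\Big(1+\ln\frac s\de\Big)\|\phi\|_D^2 .
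\]
\end{lemma}

\begin{proof}
Let $\phi^*(s)$ be the mean of $\phi$ on $\pl B_s$. By the Cauchy-Schwarz inequality,
\begin{equation}
\label{eq:log}
|\phi^*(s_2)-\phi^*(s_1)|^2\le\frac1{2\pi}\ln\frac{s_2}{s_1}\int_{B_{s_2}\setminus B_{s_1}}|\nabla\phi|^2,\qquad s_1<s_2 .
\end{equation}
Since $V\ge C^{-1}\de^{-2}$ in $B_\de$, the rescaled trace inequality gives $|\phi^*(\de)|\le C\|\phi\|_D$. By the trace and Poincar\'e inequalities, the mean of $|\phi-\phi^*(s)|^2$ on $\pl B_s$ is at most $C\int_{B_s}|\nabla\phi|^2$. The three estimates together give the lemma.
\end{proof}

Let $Y_0,\ldots,Y_3$ be the functions in \eqref{def:Y}, and let
\[
H'=\Big\{\psi\in H^1(D):\ \int_DV\psi\,Y_j(x/\de)\,dx=0\ \text{ for }j=0,1,2,3\Big\}.
\]

\begin{lemma}[Spectral gap]
\label{lem:gap}
For $n$ large, $Q_D(\psi)\ge\frac13\|\psi\|_D^2$ for all $\psi\in H'$.
\end{lemma}

\begin{proof}
The statement is equivalent to $\int_D|\nabla\psi|^2\ge2\int_DV|\psi|^2$. If it fails along a subsequence, we find $\psi_n\in H'$ with $\int_DV|\psi_n|^2=1$ and $\int_D|\nabla\psi_n|^2\le2$. By Lemma~\ref{lem:profile}, the rescaled potentials $\de^2V(\de y)$ converge locally uniformly to $e^U$ and are bounded by $C(1+|y|)^{-4}$. Up to a subsequence, $\psi_n(\de y)$ converges to some $\psi$, weakly in $H^1_{\rm loc}(\rr^2)$ and strongly in $L^2_{\rm loc}(\rr^2)$. By Lemma~\ref{lem:means},
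\[
\int_{D\setminus B_{R\de}}V|\psi_n|^2\le C\int_R^\infty\frac{1+\ln s}{s^3}\,ds,
\]
which tends to $0$ as $R\to\infty$. Hence $\int e^U|\psi|^2=1$, $\int e^U\psi Y_j=0$ for all $j$, and $\int|\nabla\psi|^2\le2$. This contradicts \eqref{eq:sphere}.
\end{proof}

\begin{lemma}[The dilation field]
\label{lem:zeta}
The function $\zeta=x\cdot\nabla v+2$ is uniformly bounded in $D$. Moreover, $\zeta(\de y)\to2Y_3(y)$ locally uniformly, $\langle\zeta\rangle\to-2$, and
\[
|Q_D(\zeta)|\le C\rho,\qquad|Q_D(\zeta,\psi)|\le C\rho\,|\ln\de|^{1/2}\|\psi\|_D\quad\text{for all }\psi\in H^1(D).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rescale}, $\zeta(\de y)\to y\cdot\nabla U+2=2Y_3$. Let $g=2\la\sinh v$. Green's formula gives, for $|x|\le r/2$,
\[
\nabla v(x)=-\frac1{2\pi}\int_{B_r}\frac{x-y}{|x-y|^2}\,g(y)\,dy+O(1).
\]
Set $c=2-\frac1{2\pi}\int_{B_r}g$, so that $c\to-2$. Using $|g|\le V$, we obtain
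\begin{equation}
\label{eq:zeta}
|\zeta(x)-c|\le\frac1{2\pi}\int_{B_r}\frac{|y|}{|x-y|}V(y)\,dy+C|x|\le C\Big(\frac\de{|x|}+|x|\Big),\qquad\de\le|x|\le\frac r2.
\end{equation}
Indeed, by \eqref{eq:Vbound}, the region $|y|\le|x|/2$ contributes at most $C\de/|x|$ to the integral, and its complement at most $C\de^2/|x|^2$. Hence $\zeta$ is uniformly bounded in $B_{2\rho}$, and $\langle\zeta\rangle\to-2$.

Differentiating the equation, we find
\[
\mathcal L\zeta=4\la\sinh v-4\la\cosh v=-4\la e^{-v}=O(\la).
\]
In the annulus $\rho/2\le|x|\le2\rho$ we have $V\le C\de^2/\rho^4=C$, and so $|\Delta\zeta|\le C$. In the same annulus $|\zeta-c|\le C\rho$, by \eqref{eq:zeta}. The interior gradient estimate then gives $|\nabla\zeta|\le C$ on $\pl D$. Integrating by parts,
\[
|Q_D(\zeta,\psi)|=\Big|\int_{\pl D}\pl_\nu\zeta\,\bar\psi+\int_D\mathcal L\zeta\,\bar\psi\Big|\le C\int_{\pl D}|\psi|+C\la\int_D|\psi| .
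\]
The choice $\psi=\zeta$ gives the first estimate. The second follows from Lemma~\ref{lem:means} and the inequality $V\ge2\la$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By dominated convergence, $\int_DV\zeta\,Y_3(x/\de)\to2\int e^UY_3^2>0$. So $\zeta\notin H'$ for large $n$, and $H:=\cc\zeta\oplus H'$ has codimension at most $3$. Let $\phi=b\zeta+\psi$ with $b\in\cc$ and $\psi\in H'$. By Lemmas~\ref{lem:gap} and~\ref{lem:zeta},
\[
Q_D(\phi)\ge\tfrac13\|\psi\|_D^2-C\rho|\ln\de|^{1/2}|b|\,\|\psi\|_D-C\rho|b|^2 .
\]
Since $|\langle\zeta\rangle|\ge1$ for large $n$, Lemma~\ref{lem:means} gives
\begin{equation}
\label{eq:b}
|b|\le|\langle\phi\rangle|+|\langle\psi\rangle|\le|\langle\phi\rangle|+C|\ln\de|^{1/2}\|\psi\|_D .
\end{equation}
As $\rho|\ln\de|\to0$, we conclude that $Q_D(\phi)\ge\frac14\|\psi\|_D^2-C\rho|\langle\phi\rangle|^2$. If $\phi\neq0$, then $\psi$ and $\langle\phi\rangle$ cannot both vanish, by \eqref{eq:b}. Doubling $C$, we obtain the strict inequality.
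\end{proof}

\section{The linearized problem: estimate of the Morse index}
\label{sec:index}

We now prove the estimate which produces the constant in the Weyl law.

\begin{prop}[Index estimate]
\label{prop:index}
Let $\Om$ be smooth and convex, with boundary curvature $\kappa>0$. If $(v_n)$ has $m\ge1$ simple peaks, then
\[
\ind^*(v_n)\le2m-1\qquad\text{for all large }n.
\]
\end{prop}

Proposition~\ref{prop:local} alone leads to the bound $3m$. We recover $m$ positive directions by translating each peak along $\pl_z$, in the spirit of the Andreotti-Frankel bound on the index of a plurisubharmonic function \cite{AF}. One more is obtained by translating all peaks together along $\pl_\bz$, and this is where convexity enters.

Let $v$ be the limit in \eqref{def:simple}. Fix real cut-off functions $\chi_i\in C_c^\infty(B_{2r}(\xi_i))$ with $\chi_i=1$ in $B_r(\xi_i)$. For $\tau=(\tau_0,\ldots,\tau_m)\in\cc^{m+1}$ we set, in $\Om\setminus\cS$,
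\[
Z=\sum_{i=1}^m\chi_i\,(\tau_i\,v_z+\tau_0\,v_\bz),\qquad f=-\Delta Z .
\]
The function $f$ is smooth and vanishes in $\bigcup_iB_r(\xi_i)$. We define
\[
\mathcal Q(\tau,\phi)=\re\int_\Om f\,(\bar Z+2\bar\phi)+\int_\Om|\nabla\phi|^2,\qquad\phi\in H_0^1(\Om).
\]

\begin{lemma}[The limit form]
\label{lem:limit}
Let $Y=Z+\phi-\tau_0v_\bz$. Then
\begin{equation}
\label{eq:limitform}
\mathcal Q(\tau,\phi)=4\int_{\Om\setminus\cS}|Y_\bz|^2+\frac{|\tau_0|^2}2\int_{\pl\Om}\kappa\,(\pl_\nu v)^2\,ds .
\end{equation}
In particular, $\mathcal Q(\tau,\phi)>0$ whenever $\tau\neq0$.
\end{lemma}

\begin{proof}
Near $\xi_i$, the function $Z-\tau_0v_\bz=\tau_iv_z$ is meromorphic. So both sides of \eqref{eq:limitform} are continuous in $\phi\in H_0^1(\Om)$. Since points have zero capacity, we may assume that $\phi\in C_c^\infty(\Om\setminus\cS)$. Then $Y_\bz$ vanishes near $\cS$. The function $W=Z+\phi$ vanishes near $\pl\Om$ and satisfies $\Delta W=4\pl_zY_\bz$. Integrating by parts in $\Om\setminus\cS$, we find
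\[
\mathcal Q(\tau,\phi)=\re\int(-\Delta W)\,\overline W=4\re\int Y_\bz\,\overline{W_\bz}=4\int|Y_\bz|^2+4\re\Big(\bar\tau_0\int Y_\bz\,v_{zz}\Big).
\]
We compute the last integral by Stokes' theorem, using that $v_{zz}$ is holomorphic in $\Om\setminus\cS$. On a small circle around $\xi_i$, the form $Yv_{zz}\,dz=\frac12\tau_i\,d(v_z^2)$ is exact. On $\pl\Om$ we have $Y=-\tau_0v_\bz$. Hence
\[
\int Y_\bz\,v_{zz}=-\frac{\tau_0}{2i}\oint_{\pl\Om}v_\bz\,d(v_z).
\]
We view the outer normal $\nu$ as a complex number and set $h=\pl_\nu v$. On $\pl\Om$ we have $v_\bz=\frac12h\nu$, $v_z=\frac12h\bar\nu$ and $d\bar\nu=-i\kappa\bar\nu\,ds$. Therefore $v_\bz\,d(v_z)=\frac14(h\,dh-i\kappa h^2ds)$, and
\[
\int Y_\bz\,v_{zz}=\frac{\tau_0}8\int_{\pl\Om}\kappa h^2\,ds .
\]
This proves \eqref{eq:limitform}.

Now let $\phi\in H_0^1(\Om)$ and suppose that $\mathcal Q(\tau,\phi)\le0$. A holomorphic function in $\Om\setminus\cS$ with zero trace on $\pl\Om$ vanishes identically. Since $v_z$ has poles, this shows that $h\not\equiv0$, and so $\tau_0=0$. It also shows that $Y\equiv0$, that is, $Z=-\phi\in H_0^1(\Om)$. As $v_z$ is not square integrable near $\xi_i$, all the $\tau_i$ vanish.
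\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Let $\mathcal L_n$ and $Q_n$ be the operator and the form associated with $v_n$. Set $\Om_n=\Om\setminus\bigcup_i\overline{D_{i,n}}$ and
\[
H_n=\{\phi\in H_0^1(\Om):\ \phi|_{D_{i,n}}\in H_{i,n}\ \text{for }i=1,\ldots,m\}.
\]
The codimension of $H_n$ is at most $3m$.

\textit{Claim 1.} There are $\varepsilon_n\to0$ such that, for large $n$,
\[
Q_n(\phi)>(1-\varepsilon_n)\int_{\Om_n}|\nabla\phi|^2\qquad\text{for all }\phi\in H_n\setminus\{0\}.
\]

Since $\phi=0$ on $\pl\Om$, the Poincar\'e inequality holds in the fixed domain $\Om'=\Om\setminus\bigcup_i\overline{B_{r/4}(\xi_i)}$. Together with the trace inequality, it bounds the mean of $\phi$ on $\pl B_{r/2}(x_{i,n})$ by $C\|\nabla\phi\|_{L^2(\Om_n)}$. By \eqref{eq:log},
\[
|\langle\phi\rangle_{i,n}|^2\le C|\ln\la_n|\int_{\Om_n}|\nabla\phi|^2 .
\]
Since $\rho_{i,n}\le C\la_n^{1/4}$, Proposition~\ref{prop:local} gives the claim with $\varepsilon_n=C\la_n^{1/4}|\ln\la_n|$.

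For $\tau\in\cc^{m+1}$ we now define
\[
Z_n(\tau)=\sum_{i=1}^m\chi_i\,(\tau_i\,\pl_zv_n+\tau_0\,\pl_\bz v_n)\in H_0^1(\Om).
\]

\textit{Claim 2.} For large $n$, $Q_n(Z_n(\tau)+\phi)>0$ for all $\tau\neq0$ and $\phi\in H_n$.

Suppose not. Along a subsequence, there are unit vectors $\tau^n\to\tau$ and functions $\phi_n\in H_n$ with $Q_n(Z_n+\phi_n)\le0$, where $Z_n=Z_n(\tau^n)$. The operator $\mathcal L_n$ annihilates $\pl_zv_n$ and $\pl_\bz v_n$. Hence $f_n=\mathcal L_nZ_n$ is supported in the annuli $r\le|x-\xi_i|\le2r$. There, by \eqref{def:simple}, $Z_n\to Z$ and $f_n\to f$ uniformly. By Claim 1,
\begin{equation}
\label{eq:contra}
0\ge Q_n(Z_n+\phi_n)\ge\re\int_\Om f_n\,(\bar Z_n+2\bar\phi_n)+(1-\varepsilon_n)\int_{\Om_n}|\nabla\phi_n|^2 .
\end{equation}
By the Poincar\'e inequality in $\Om'$, this implies $\int_{\Om_n}|\nabla\phi_n|^2\le C$. So a subsequence of $\phi_n$ converges to some $\phi$, weakly in $H^1(\Om\setminus\bigcup_i\overline{B_s(\xi_i)})$ for every small $s>0$, and
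\[
\int_{\Om\setminus\cS}|\nabla\phi|^2\le\liminf_{n\to\infty}\int_{\Om_n}|\nabla\phi_n|^2 .
\]
Points are removable for functions with finite Dirichlet integral, so $\phi\in H_0^1(\Om)$. Passing to the limit in \eqref{eq:contra}, we obtain $\mathcal Q(\tau,\phi)\le0$ with $|\tau|=1$. This contradicts Lemma~\ref{lem:limit}.

By the two claims, $Q_n(Z_n(\tau)+\phi)>0$ for every $(\tau,\phi)\neq(0,0)$ in $\cc^{m+1}\times H_n$. In particular, the map $(\tau,\phi)\mapsto Z_n(\tau)+\phi$ is injective. Its image therefore has codimension at most $3m-(m+1)=2m-1$, and $Q_n$ is positive definite on it. This image meets the complex span of the eigenfunctions of $\mathcal L_n$ with nonpositive eigenvalue only at $0$. Hence $\ind^*(v_n)\le2m-1$.
\end{proof}

\section{Proof of the Weyl law}
\label{sec:conclusion}

It remains to combine the previous sections.

\begin{prop}[Lower estimate]
\label{prop:lower}
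For every $k\ge1$, $\liminf_{p\to+\infty}qS_k(p)\ge8\pi e\,(\lfloor k/2\rfloor+1)$.
\end{prop}

\begin{proof}
By \eqref{eq:indep}, we may take for $\Om$ the domain given by Proposition~\ref{prop:domain} with $N=4k$. Let $\ell$ be the lower limit in question, and let $p_n\to+\infty$ be a sequence along which it is attained. Let $v_n$ be the solutions given by Proposition~\ref{prop:compare}, with $\la_n=e^{-(p_n+1)/2}$.

By Proposition~\ref{prop:compare}--(iii) and the choice of $\Om$, a subsequence has $m$ simple peaks. If $m=0$, then $V_n\to0$ uniformly and $\ind^*(v_n)=0$ for large $n$, contrary to Proposition~\ref{prop:compare}--(i). So $m\ge1$, and Proposition~\ref{prop:index} gives
\[
k\le\ind^*(v_n)\le2m-1,\qquad\text{hence}\qquad m\ge\Big\lfloor\frac k2\Big\rfloor+1 .
\]
On the other hand, by \eqref{eq:energy} and Proposition~\ref{prop:compare}--(ii),
\[
8\pi m=\lim_{n\to\infty}\frac{I_{\la_n}(v_n)}{|\ln\la_n|}\le\frac\ell e .\qedhere
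\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:upper} and~\ref{prop:lower}, $qS_k(p)$ stays between two positive constants for large $p$. Hence $S_k(p)^{2/(p-1)}\to1$, and $E_k(p)-qS_k(p)\to0$ by \eqref{def:Ek}. The same two propositions now give \eqref{eq:main}.

Proof of (i). We have $2(\lfloor k/2\rfloor+1)\ge k+1$. By the minimality of $m_k$,
\[
2(m_k-1)-\alpha(m_k-1)\le k-1 .
\]
Since $\alpha(m_k-1)\le\log_2m_k$ and $m_k\le k$, it follows that $2m_k\le k+1+\log_2k$.

Proof of (ii). Let $m=\lfloor k/2\rfloor+1$. If $k=2^s-1$, then $k=2m-1$ and $\alpha(m)=1$. If $k=2^s+2^t-2$, then $k=2m-2$ and $\alpha(m)\le2$. In both cases $k\le2m-\alpha(m)$. Hence $m_k\le m$, and the two bounds in \eqref{eq:main} coincide.
\end{proof}

\section{Appendix: Some known results}
\label{sec:appendix}

\subsection{Morse index at a min-max level}
The following estimate is classical, see \cite{BL,LS,Gh}. We recall the argument in the form that we use.

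\begin{lemma}
\label{lem:LS}
Let $J$ be a smooth even functional on $\Sigma$, bounded from below, which satisfies the Palais-Smale condition and has Fredholm Hessian at its critical points. Then, at the level $c=\inf_{A\in\Gamma_k}\max_AJ$, there is a critical point whose Hessian is nonpositive on a subspace of dimension $k-1$.
\end{lemma}

\begin{proof}
The value $c$ is critical, which settles the case $k=1$. Let $k\ge2$, and suppose that index plus nullity is at most $k-2$ at all critical points of level $c$. By compactness and upper semicontinuity, the same is true at all levels in $[c-2\varepsilon,c+2\varepsilon]$, for some $\varepsilon>0$.

We apply the perturbation method of Marino and Prodi \cite{MP} on $\Sigma/\pm$. It gives an even functional $\tilde J$ with $|\tilde J-J|<\varepsilon/4$, satisfying the Palais-Smale condition, whose critical points with values in $[c-\varepsilon,c+\varepsilon]$ are finitely many, nondegenerate and of index at most $k-2$. Choose $\varepsilon'\in(\varepsilon/2,\varepsilon)$ such that $c\pm\varepsilon'$ are regular values of $\tilde J$. Up to an odd homotopy equivalence, $\{\tilde J\le c+\varepsilon'\}$ is obtained from $\{\tilde J\le c-\varepsilon'\}$ by attaching finitely many pairs of cells of dimension at most $k-2$.

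Take $A\in\Gamma_k$ with $\max_AJ<c+\varepsilon/4$. There is then an odd map from $A$ into a space obtained by attaching these cells to a compact symmetric set $A'\subset\{J<c\}$. By the definition of $c$, there is an odd map $A'\to S^{k-2}$. It extends to an odd map over the cells, because $\pi_j(S^{k-2})=0$ for $j<k-2$. Thus the genus of $A$ is less than $k$, a contradiction.
\end{proof}

\subsection{Liouville type equations}
We first recall an estimate of Brezis and Merle \cite{BM}.

\begin{lemma}
\label{lem:BM}
Let $f_n\ge0$ be bounded in $L^1(\Om)$, let $u_n=\int_\Om G(\cdot,y)f_n(y)\,dy$, and assume that $f_n\le Ce^{u_n}$. If $x_0\in\overline\Om$ and $\int_{\Om\cap B_{2s}(x_0)}f_n\le\pi$ for all $n$, then $u_n$ is uniformly bounded in $\Om\cap B_{s/2}(x_0)$.
\end{lemma}

\begin{proof}
We have $0\le G(x,y)\le\frac1{2\pi}\ln\frac{\diam\Om}{|x-y|}$. By Jensen's inequality, in $\Om\cap B_s(x_0)$ the function $e^{2u_n}$ is at most a constant times an average in $y$ of $|x-y|^{-1}$. Hence $f_n$ is bounded in $L^2(\Om\cap B_s(x_0))$, and the conclusion follows.
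\end{proof}

The next statement is the pointwise estimate of Y.Y.~Li \cite[Theorem 0.3]{Li}. Its last assertion follows from the classification of Chen and Li \cite{CL}.

\begin{lemma}
\label{lem:Li}
Let $B$ be a disc centered at $\xi$, and let $-\Delta u_n=K_ne^{u_n}$ in $B$, with $K_n\to1$ in $C^1(\overline B)$. Assume that the oscillation of $u_n$ on $\pl B$ is bounded, and that $K_ne^{u_n}\rightharpoonup8\pi\de_\xi$ as measures on $\overline B$. Let $x_n$ be a maximum point of $u_n$, and define $\de_n$ by $u_n(x_n)=\ln(8/\de_n^2)$. Then $x_n\to\xi$, $\de_n\to0$ and
\[
\Big|u_n(x)-\ln\frac{8\de_n^2}{(\de_n^2+|x-x_n|^2)^2}\Big|\le C\qquad\text{in }\overline B .
\]
Moreover, $u_n(x_n+\de_ny)+2\ln\de_n\to U(y)$ in $C^1_{\rm loc}(\rr^2)$.
\end{lemma}

\subsection{The spectrum of the bubble}
Under stereographic projection, $\frac12e^U|dy|^2$ is the metric of the unit sphere, and the functions
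\begin{equation}
\label{def:Y}
Y_0=1,\qquad Y_1=\frac{2y_1}{1+|y|^2},\qquad Y_2=\frac{2y_2}{1+|y|^2},\qquad Y_3=\frac{1-|y|^2}{1+|y|^2}
\end{equation}
span the spherical harmonics of degree at most one. The next eigenvalue of the sphere is $6$. Hence, if $\psi\in H^1_{\rm loc}(\rr^2)$ satisfies $\int e^U|\psi|^2<\infty$ and $\int e^U\psi Y_j=0$ for $j=0,\ldots,3$, then
\begin{equation}
\label{eq:sphere}
\int_{\rr^2}|\nabla\psi|^2\ge3\int_{\rr^2}e^U|\psi|^2 .
\end{equation}

\begin{thebibliography}{99}

\bibitem{AG} Adimurthi and M.~Grossi. Asymptotic estimates for a two-dimensional problem with polynomial nonlinearity. \emph{Proc. Amer. Math. Soc.} 132 (2004), 1013--1019.

\bibitem{AF} A.~Andreotti and T.~Frankel. The Lefschetz theorem on hyperplane sections. \emph{Ann. of Math.} 69 (1959), 713--717.

\bibitem{BL} A.~Bahri and P.-L.~Lions. Morse index of some min-max critical points. I. Application to multiplicity results. \emph{Comm. Pure Appl. Math.} 41 (1988), 1027--1037.

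\bibitem{BMP} T.~Bartsch, A.M.~Micheletti and A.~Pistoia. The Morse property for functions of Kirchhoff-Routh path type. \emph{Discrete Contin. Dyn. Syst. Ser. S} 12 (2019), 1867--1877.

\bibitem{BPW} T.~Bartsch, A.~Pistoia and T.~Weth. $N$-vortex equilibria for ideal fluids in bounded planar domains and new nodal solutions of the sinh-Poisson and the Lane-Emden-Fowler equations. \emph{Comm. Math. Phys.} 297 (2010), 653--686.

\bibitem{BIP} L.~Battaglia, I.~Ianni and A.~Pistoia. New solutions for the Lane-Emden problem in planar domains. \emph{J. Funct. Anal.} 289 (2025); arXiv:2407.15742.

\bibitem{BF} L.~Brasco and G.~Franzina. An overview on constrained critical points of Dirichlet integrals. arXiv:1907.00882.

\bibitem{BM} H.~Brezis and F.~Merle. Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. \emph{Comm. Partial Differential Equations} 16 (1991), 1223--1253.

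\bibitem{CL} W.~Chen and C.~Li. Classification of solutions of some nonlinear elliptic equations. \emph{Duke Math. J.} 63 (1991), 615--622.

\bibitem{CCZ} Z.~Chen, Z.~Cheng and H.~Zhao. Sharp estimates and non-degeneracy of low energy nodal solutions for the Lane-Emden equation in dimension two. arXiv:2306.13451.

\bibitem{CLZ} Z.~Chen, H.~Li and H.~Zhao. Symmetry and uniqueness of low-energy nodal solutions for the Lane-Emden equation in the disk. arXiv:2611.35603.

\bibitem{CM} O.~Chodosh and C.~Mantoulidis. The $p$-widths of a surface. \emph{Publ. Math. IH\'ES} 137 (2023), 245--342.

\bibitem{CH} F.R.~Cohen and D.~Handel. $k$-regular embeddings of the plane. \emph{Proc. Amer. Math. Soc.} 72 (1978), 201--204.

\bibitem{DWZ} T.~D'Aprile, J.~Wei and L.~Zhang. Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations. arXiv:2610.10968.

\bibitem{DGIP1} F.~De Marchis, M.~Grossi, I.~Ianni and F.~Pacella. $L^\infty$-norm and energy quantization for the planar Lane-Emden problem with large exponent. \emph{Arch. Math.} 111 (2018), 421--429.

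\bibitem{DGIP2} F.~De Marchis, M.~Grossi, I.~Ianni and F.~Pacella. Morse index and uniqueness of positive solutions of the Lane-Emden problem in planar domains. \emph{J. Math. Pures Appl.} 128 (2019), 339--378.

\bibitem{DIP1} F.~De Marchis, I.~Ianni and F.~Pacella. Asymptotic analysis and sign-changing bubble towers for Lane-Emden problems. \emph{J. Eur. Math. Soc.} 17 (2015), 2037--2068.

\bibitem{DIP2} F.~De Marchis, I.~Ianni and F.~Pacella. Exact Morse index computation for nodal radial solutions of Lane-Emden problems. \emph{Math. Ann.} 367 (2017), 185--227.

\bibitem{DB} R.K.~Dodd and R.K.~Bullough. Polynomial conserved densities for the sine-Gordon equations. \emph{Proc. Roy. Soc. London Ser. A} 352 (1977), 481--503.

\bibitem{EMP1} P.~Esposito, M.~Musso and A.~Pistoia. Concentrating solutions for a planar elliptic problem involving nonlinearities with large exponent. \emph{J. Differential Equations} 227 (2006), 29--68.

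\bibitem{EMP2} P.~Esposito, M.~Musso and A.~Pistoia. On the existence and profile of nodal solutions for a two-dimensional elliptic problem with large exponent in nonlinearity. \emph{Proc. Lond. Math. Soc.} 94 (2007), 497--519.

\bibitem{Fr} R.~Freddi. Morse index of multiple blow-up solutions to the two-dimensional sinh-Poisson equation. arXiv:2001.02137.

\bibitem{Fu} D.B.~Fuks. Cohomologies of the braid group mod 2. \emph{Funct. Anal. Appl.} 4 (1970), 143--151.

\bibitem{Gh} N.~Ghoussoub. \emph{Duality and perturbation methods in critical point theory}. Cambridge University Press, 1993.

\bibitem{GGOS} F.~Gladiali, M.~Grossi, H.~Ohtsuka and T.~Suzuki. Morse indices of multiple blow-up solutions to the two-dimensional Gel'fand problem. arXiv:1210.1373.

\bibitem{GGP1} M.~Grossi, C.~Grumiau and F.~Pacella. Lane-Emden problems: asymptotic behavior of low energy nodal solutions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 121--140.

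\bibitem{GGP2} M.~Grossi, C.~Grumiau and F.~Pacella. Lane Emden problems with large exponents and singular Liouville equations. \emph{J. Math. Pures Appl.} 101 (2014), 735--754.

\bibitem{GP} M.~Grossi and A.~Pistoia. Multiple blow-up phenomena for the sinh-Poisson equation. \emph{Arch. Ration. Mech. Anal.} 209 (2013), 287--320.

\bibitem{IS} I.~Ianni and A.~Salda\~na. Sharp asymptotic behavior of radial solutions of some planar semilinear elliptic problems. \emph{J. Differential Equations} 304 (2021), 102--164.

\bibitem{JWYZ} J.~Jost, G.~Wang, D.~Ye and C.~Zhou. The blow up analysis of solutions of the elliptic sinh-Gordon equation. \emph{Calc. Var. Partial Differential Equations} 31 (2008), 263--276.

\bibitem{LS} A.C.~Lazer and S.~Solimini. Nontrivial solutions of operator equations and Morse indices of critical points of min-max type. \emph{Nonlinear Anal.} 12 (1988), 761--775.

\bibitem{Li} Y.Y.~Li. Harnack type inequality: the method of moving planes. \emph{Comm. Math. Phys.} 200 (1999), 421--444.

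\bibitem{MP} A.~Marino and G.~Prodi. Metodi perturbativi nella teoria di Morse. \emph{Boll. Un. Mat. Ital.} (4) 11 (1975), suppl., 1--32.

\bibitem{OS} H.~Ohtsuka and T.~Suzuki. Mean field equation for the equilibrium turbulence and a related functional inequality. \emph{Adv. Differential Equations} 11 (2006), 281--304.

\bibitem{PR} A.~Pistoia and T.~Ricciardi. New sign-changing solutions for the 2D Lane-Emden problem with large exponents. \emph{Discrete Contin. Dyn. Syst.} 44 (2024); arXiv:2312.07164.

\bibitem{RW} X.~Ren and J.~Wei. On a two-dimensional elliptic problem with large exponent in nonlinearity. \emph{Trans. Amer. Math. Soc.} 343 (1994), 749--763.

\bibitem{RT} T.~Ricciardi and R.~Takahashi. Blowup behavior for a degenerate elliptic sinh-Poisson equation with variable intensities. arXiv:1507.01449.

\bibitem{SW} A.~Szulkin and T.~Weth. The method of Nehari manifold. In \emph{Handbook of nonconvex analysis and applications}, International Press, 2010, 597--632.

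\bibitem{Th} P.-D.~Thizy. Sharp quantization for Lane-Emden problems in dimension two. \emph{Pacific J. Math.} 300 (2019), 491--497.

\bibitem{WWWZ} K.~Wang, J.~Wei, K.~Wu and H.~Zhao. On bubble tree convergence in the two-dimensional Lane-Emden problem. arXiv:2612.16443.

\end{thebibliography}

\end{document}
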